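\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{res}{Result}

\def\d{\delta}
\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\St{\mathcal{S}}
\def\T{\mathcal{T}}
\def\G{\mathcal{G}}
\def\LE{\mathrm{LE}}
\def\Esc{\mathrm{Esc}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title{Near-critical spanning forests and renormalization beyond the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Opening the edges of a uniform spanning tree in random order and contracting the resulting clusters defines Werner's renormalization flow on weighted graphs. Benoist, Dumaz and Werner constructed its two-dimensional fixed point, using planar duality and SLE.

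We prove that the flow started from $\Z^3$ converges to a non-trivial fixed point when the weights at time $u$ are multiplied by $e^{-(1+1/\beta)u}$, where $\beta$ is the growth exponent of loop-erased random walk. The same fixed point attracts every periodic three-dimensional network whose spanning tree, with its intrinsic metric, has the same scaling limit as that of $\Z^3$. For $d\ge4$, we show that no normalization makes the flow started from $\Z^d$ converge.

The main step is the scaling limit of the number of lattice edges between two macroscopic parts of the three-dimensional tree. We rely on the convergence of the tree itself, due to Angel, Croydon, Hern\'andez-Torres and Shiraishi and to Hern\'andez-Torres, Li and Shiraishi.
\end{abstract}

\maketitle

\section{Introduction}

Renormalization arguments describe a critical model by a fixed point of a change of scale. There are few models for which this operation can be defined on a concrete space and shown to have an attracting fixed point. Werner \cite{W} proposed a candidate for the FK-percolation models in every dimension, in the form of a Markov process on abstract weighted graphs. For the uniform spanning tree (UST), which is the case $q=0$, Benoist, Dumaz and Werner \cite{BDW} proved in two dimensions that this process converges to a non-trivial stationary law. The present paper deals with the higher dimensions.

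The process is easy to describe. Given a connected graph $S_0$ with positive edge weights, sample its free weighted spanning forest and give each edge of the forest an independent exponential clock of mean one. To obtain $S_u$, contract the edges whose clocks have rung by time $u$, delete loops, and add the weights of parallel edges. We call $(S_u)_{u\ge0}$ \emph{the flow}. When $S_0=\Z^d$ with unit weights, the sites of $S_u$ are the clusters that remain after each edge of the spanning forest has been cut with probability $e^{-u}$. The weight between two clusters is the number of lattice edges joining them. Following \cite{BDW}, we call this the \emph{structure graph} of the cut forest.

Let $\beta\in(1,5/3]$ be the growth exponent of three-dimensional loop-erased random walk \cite{Sh}. Our results (Theorems \ref{main1}, \ref{main2} and \ref{main3}) can be summarized as follows.
\begin{enumerate}
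\item The structure graph of the near-critical forest of $\Z^3$ has a scaling limit. The limit is an infinite connected graph in which every site has finite total weight. Its weights are functions of the continuum tree and its cuts, and its evolution as the cuts are repaired is exactly the flow.
\item With $\lambda=1+1/\beta$, the law $\pi$ of this limit is stationary for $e^{-\lambda u}S_u$. Starting from $\Z^3$, the law of $e^{-\lambda u}S_u$ converges to $\pi$.
\item The rescaled flow converges to the same $\pi$ from every periodic three-dimensional network whose UST has the same metric scaling limit as that of $\Z^3$. No estimate on the network is needed besides this convergence.
\item For $d\ge4$, the heaviest edge at the cluster of the origin carries a vanishing fraction of the total weight of that cluster. Consequently no rescaling of the flow converges, even along a subsequence.
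\end{enumerate}
Together with \cite{BDW}, this decides for every $d\ge2$ whether $\Z^d$ flows to a non-degenerate fixed point. Statements (1), (2) and (4) are unconditional. We do not verify the hypothesis of (3) for networks other than $\Z^3$, and we do not claim that $\pi$ is the only fixed point. Cai, Croydon, Li and Shiraishi \cite{CCLS} recently proved universality of the three-dimensional UST as a collection of unparametrized paths; our hypothesis also involves their lengths.

The three-dimensional theory that we use starts with Kozma's scaling limit of loop-erased random walk \cite{Ko}. Sapozhnikov and Shiraishi \cite{SS} showed that the limit is simple, and Li and Shiraishi \cite{LS} obtained convergence in the natural parametrization. The scaling limit of the tree is due to \cite{ACHS} along dyadic scales, and \cite{HLS} removed this restriction. These works describe the branches of the tree. In the plane this is also what one needs for the weights, since the interface between two clusters consists of branches of the dual tree, to which \cite{LSW,LV} apply. In three dimensions, two adjacent clusters of diameter $L$ share about $L^{1+\beta}$ edges, whereas a branch has only about $L^\beta$. The interface is therefore a new object.

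Three tools replace duality and SLE.
\begin{itemize}
\item Conditionally on finitely many branches, the mean size of an interface equals the integral of the length of a loop-erased excursion. Identities of this kind are familiar in the plane, see \cite{Ke,KKW}. A summation by parts reduces the integral to one more branch of the tree.
\item Under the same conditioning, belonging to a given interface is essentially a local increasing event. Negative association \cite{FM} then shows that the size of the interface is concentrated. The general plan of approximating a microscopic count by a macroscopic functional comes from \cite{GPS} and is also used in \cite{LV,LS}. Here it requires no separation lemma or coupling of conditioned walks.
\item The Markov property passes to the limit by stochastic domination. This argument is adapted from \cite{BDW}.
\end{itemize}

Section \ref{sec:ust} collects facts about spanning trees and their limits. Section \ref{sec:flow} states the theorems and deduces the three-dimensional ones from a lemma and a proposition on interfaces. These are proved in Section \ref{sec:tech}. Section \ref{sec:high} treats $d\ge4$.

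\section{Spanning trees and their limits}\label{sec:ust}

\subsection{General background}

A network is a graph with conductances $c(e)>0$. Write $c(x)=\sum_yc(x,y)$ and $\Delta f(x)=\sum_yc(x,y)(f(y)-f(x))$. For a path or forest $F$, let $c(F)$ be the product of its conductances. The UST of a finite network gives the spanning tree $T$ probability $c(T)/\mathcal Z$. The free spanning forest of a countable connected network, locally finite or not, is the limit of the USTs of finite connected subgraphs that exhaust it. Besides Wilson's algorithm, we use two standard properties \cite{FM,BLPS,LP}, which pass to infinite-volume limits.
\begin{itemize}
\item \emph{Monotonicity.} The restriction of the UST to a connected subgraph $H$ is stochastically dominated by the UST of $H$. Identifying vertices makes the UST stochastically smaller.
\item \emph{Negative association.} Two increasing, or two decreasing, functions of disjoint sets of edges are non-positively correlated.
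\end{itemize}

A \emph{periodic network} $\Lambda$ is a connected locally finite network on which $\Z^3$ acts freely, preserving conductances, with finitely many vertex orbits. We place its vertices periodically in $\R^3$, with a root $o$ at the origin, so that the coordinates are harmonic. Distinct vertices may share a position. After a linear change of coordinates, the sum over the vertices $x$ of a period cell of $\frac12\sum_yc(x,y)(y-x)(y-x)^{\mathsf T}$ is the volume of the cell times the identity. The usual $\Z^3$ satisfies these conventions. The position of an edge is its midpoint.

Random walk on $\Lambda$ converges to isotropic Brownian motion. The Harnack inequality holds, and the Green function $G=(-\Delta)^{-1}$ satisfies $G(x,y)\asymp(1+|x-y|)^{-1}$ \cite{De}. For $r\ge1$, a walk from $x$ hits $B(y,r)$ with probability at most $Cr/|x-y|$, and the effective conductance between $B(y,r)$ and $B(y,2r)^c$ is at most $Cr$. The free and wired spanning forests coincide and form a single one-ended tree $T$ \cite{BLPS,LP}. The \emph{branch} of a vertex is its path to infinity in $T$. The \emph{tree path} of an edge of $\Lambda$ is the path in $T$ between its endpoints.

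\subsection{Exact identities}

For a vertex set $A$, let $G_A$ be the Green function killed on $A$. For a finite set $V$ disjoint from $A$, put $D_A(V)=\det(G_A(x,y))_{x,y\in V}$, and let $D=D_\emptyset$. By the matrix-tree theorem, $D_A(V)$ is the total weight of the spanning forests rooted at $A\cup V\cup\{\infty\}$, divided by that of the forests rooted at $A\cup\{\infty\}$. Such ratios are understood as limits over wired boxes.

The excursion measure $\mu_A$ lives on paths $\omega=(\omega_0,\dots,\omega_\tau)$ whose endpoints are in $A$ and whose other vertices are not. It gives $\omega$ the weight $c(\omega)/\prod_{0<k<\tau}c(\omega_k)$, and is invariant under reversal. Write $\LE$ for chronological loop-erasure; in law, it commutes with reversal. Lawler's formula \cite[Chapter 9]{LL} gives
\begin{equation}\label{lawler}
\mu_A(\LE(\omega)=\gamma)=c(\gamma)D_A(\gamma\setminus A),\qquad
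\P(\text{the branch of $\eta_0$ starts with }\eta)=c(\eta)D(\eta)\Esc(\eta).
\end{equation}
Here $\gamma$ and $\eta$ are self-avoiding paths, and $\gamma$ is an excursion between distinct points of $A$. If $x$ is the last vertex of $\eta$, then $\Esc(\eta)$ is $c(x)$ times the probability that a walk from $x$ never returns to $\eta$.

Let $A$ be the union of the branches of finitely many given vertices. Conditionally on these branches, the rest of $T$ is the spanning forest rooted at $A$. For an oriented edge $e=(x,y)$, let $\gamma_e$ be the path that follows $T$ from $A$ to $x$, crosses $e$, and follows $T$ from $y$ to $A$. If $\gamma$ is as above and traverses $e$, the conditional probability that $\gamma_e=\gamma$ is $c(\gamma)D_A(\gamma\setminus A)/c(e)$. Thus, for every $\Phi\ge0$ vanishing on paths with equal endpoints,
\begin{equation}\label{dual}
\E\Big[\sum_ec(e)\Phi(\gamma_e,e)\,\Big|\,A\Big]=\int\sum_{e\in\LE(\omega)}\Phi(\LE(\omega),e)\,\mu_A(d\omega).
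\end{equation}

Finally, in a wired box in any dimension, give each two-component spanning forest $F$ the weight $U(F)=c(F)/\mathcal Z$. Let $\partial F$ be the set of edges joining its components. Removing an edge from a tree shows that
\begin{equation}\label{cut}
\E\sum_{f\in T}\Phi(T\setminus f,f)=\sum_FU(F)\sum_{f\in\partial F}c(f)\Phi(F,f).
\end{equation}
By the matrix-tree theorem, the forests in which both $x$ and $y$ are separated from the wired boundary have total $U$-weight equal to the Green function of the box. This is at most $G(x,y)$.

\subsection{The continuum tree and the lengths of its branches}

Let $T^\d$ be the UST of $\d\Lambda$. For $x\in\R^3$, let $[x]$ be the translate of $o$ in the period cell of $\d\Lambda$ that contains $x$. Put $z_1=0$, and let $z_2,z_3,\dots$ be independent standard Gaussian points, independent of the tree. We call these the \emph{marked points}, and identify $z_i$ with $[z_i]$ on the lattice. Let $\gamma_i^\d$ be the branch of $z_i$ and let $T_n^\d=\gamma_1^\d\cup\dots\cup\gamma_n^\d$. Write $\sigma_n(x)$ for the first point of $T_n^\d$ on the branch of $x$.

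Let $a$ be a positive, continuous, increasing function, regularly varying with index $\beta$, and put $a_\d=a(1/\d)$. The \emph{length} of a path in $\d\Lambda$ is its number of edges divided by $a_\d$. An event holds \emph{with high probability} as some parameter tends to a limit if the $\limsup_{\d\to0}$ of its failure probability tends to zero. We say that $\Lambda$ satisfies (H) if the following hold for some such $a$.
\begin{itemize}
\item[(H1)] For each $n$, the branches $\gamma^\d_1,\dots,\gamma^\d_n$, parametrized by length, and the times at which they merge converge jointly in law. The convergence of curves is locally uniform, and the limit is the one obtained for $\Z^3$ with $a(L)=L^\beta$.
\item[(H2)] Let $K$ be bounded and $\eps>0$. With high probability as $n\to\infty$, every vertex in $K$ is joined in $T^\d$ to one of $z_1,\dots,z_n$ by a path of length and diameter at most $\eps$.
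\end{itemize}
We denote the limits by $\gamma_i$ and $T_n$, and call the whole family the \emph{continuum tree}. Statements quoted from other papers are labelled as results.

\begin{res}[\cite{ACHS,HLS,LS,SS}]\label{res:tree}
For $\Z^3$ and $a(L)=L^\beta$, the limit in (H1) exists and (H2) holds. Each $\gamma_i$ is almost surely a simple curve. For every bounded $K$, the points $z_j$ such that $\gamma_j$ meets $K$ almost surely form a bounded set.
\end{res}

This is the convergence of the measured spatial tree \cite[Theorem 1.1 and Section 7]{ACHS}, expressed through sampled points. It is stated there for $\d=2^{-k}$; for all scales, see \cite[Section 1.1]{HLS}. Property (H2) restates the tightness estimates of \cite[Sections 4--5]{ACHS}: locally uniformly, small intrinsic balls have small Euclidean diameter and volume bounded from below. The last assertion is the one-endedness of the limit \cite[Theorem 1.4]{ACHS}.

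\begin{res}[{\cite[Theorem 3.1]{SS}, \cite[Section 3]{ACHS}}]\label{res:hit}
Let $\gamma^\d$ be the branch of a given point in $\d\Z^3$, let $K$ be bounded and let $\eta>0$. With high probability as $\rho\to0$, a walk from any $x\in K$ within distance $\rho$ of $\gamma^\d$ has probability at least $1-\eta$ to hit $\gamma^\d$ before leaving $B(x,\eta)$.
\end{res}

\emph{Until the end of Section \ref{sec:tech}, $\Lambda$ is a periodic network satisfying \textup{(H)}.} By (H1) and (H2), the last time at which $\gamma_i^\d$ visits a bounded set is tight. Hence $\gamma_i$ tends to infinity, and $T_n^\d$ also converges to $T_n$ locally in the Hausdorff sense.

\begin{lem}\label{geom}
Fix $n$, a bounded set $K$ and $\eta>0$.
\begin{itemize}
\item[(a)] With high probability as $R\to\infty$, all vertices whose branches meet $K$ lie in $B(0,R)$.
\item[(b)] Run an independent walk from $z_{n+1}$ until it hits $T_n^\d$. With high probability as $\rho\to0$, the part of this walk after its first visit to the $\rho$-neighbourhood of $T_n^\d$ has diameter at most $\eta$.
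\item[(c)] The curves $\gamma_i$ do not meet before they merge. With high probability as $\rho\to0$, any two points of $T_n^\d\cap K$ within distance $\rho$ are joined in $T_n^\d$ by a path of length and diameter at most $\eta$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For large $R$, a branch from outside $B(0,R)$ to $K$ first passes through a vertex $x$ with $R-1\le|x|\le R$. Apply (H2) to this shell with $\eps=1$. We obtain a marked point with $|z_j|\ge R-2$ whose branch meets $K$. By (H1) and Result \ref{res:tree}, this is unlikely for large $R$.

(b) The endpoint of the walk is tight by (H1), so its diffusively rescaled duration is tight by transience. Take a subsequential limit $(T_n,W,\tau)$ of the branches, the unstopped walk and the hitting time. Given $T_n$ and $z_{n+1}$, the process $W$ is a Brownian motion from $z_{n+1}$. Its increments after $\tau$ form a Brownian motion independent of the past. Let $\tau_0\le\tau$ be its first hitting time of $T_n$. By compactness, (b) holds for all $\eta$ if and only if $\tau=\tau_0$ almost surely in every such limit.

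On $\Z^3$, (b) follows from Result \ref{res:hit}. On $\Lambda$, Wilson's algorithm identifies $W_\tau$ with the point where $\gamma_{n+1}$ merges with $T_n$. By (H1) and the case of $\Z^3$, it has the same law as $W_{\tau_0}$. Applying this to the bounded function $\Gamma(x)=\E_x\int_0^\infty e^{-|W_s|^2}ds$ gives
\[
\E\int_{\tau_0}^\tau e^{-|W_s|^2}ds=\E\Gamma(W_{\tau_0})-\E\Gamma(W_\tau)=0.
\]
Thus $\tau=\tau_0$.

(c) Before merging, $\gamma_{n+1}$ is a simple curve contained in $W[0,\tau_0]$, so it meets $T_n$ only at its endpoint. By induction, $T_n$ is embedded in $\R^3$. The second assertion follows from (H1) by compactness.
\end{proof}

From now on we fix an arbitrary sequence $\d\to0$ and couple the trees so that the convergence in (H1) holds almost surely for all $n$. We say that a family of random variables $Y^\d$ \emph{converges} if it converges in probability to a measurable function of the continuum tree, and this function depends neither on $\Lambda$ nor on the coupling. We shall repeatedly use the following consequence of completeness: a family converges if it can be approximated arbitrarily well in probability, uniformly as $\d\to0$, by convergent families. The approximations below are defined in the same way for all $\Lambda$.

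\section{The structure graph and the limit of the flow}\label{sec:flow}

\subsection{Cuts and contacts}

Give the edges of $T^\d$ independent marks, uniform on $[0,a_\d]$. At \emph{level} $t>0$, cut the edges whose marks are at most $t$. The resulting clusters are finite, since the tree is one-ended and every branch is cut. Let $C_i^\d(t)$ be the cluster of $z_i$.

Give each oriented edge of $\d\Lambda$ the \emph{mass}
\[
\kappa(e)=\d\,c(e)/a_\d,
\]
which is $\d^{1+\beta}$ on $\Z^3$. In the structure graph $\St^\d(t)$, the weight between two distinct clusters is the total mass of the edges from the first to the second. Let $w_t^\d(i,j)$ be the weight between $C_i^\d(t)$ and $C_j^\d(t)$, with value zero if they coincide. Let $w_t^\d(i)$ be the total weight at $C_i^\d(t)$.

The marks on the trees $T_n^\d$ converge jointly to a Poisson process on $(\bigcup_nT_n)\times(0,\infty)$, with intensity length times Lebesgue measure. We add them to the coupling, and allow limits involving cuts to depend on this process. At level $t$ the cuts divide $\bigcup_nT_n$ into \emph{continuum clusters}: two points are in the same cluster if the arc between them is uncut. Joining the two clusters on either side of each cut gives an infinite tree $\T(t)$ on the set of clusters. It is connected because each finite arc has finitely many cuts. Define $\T^\d(t)$ in the same way.

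Every continuum cluster contains infinitely many marked points. Indeed, given the tree and the cuts on $T_m$, choose an unmarked point $y$ in an uncut piece of $T_m$. By (H2) there are marked points within intrinsic distance $2^{-k}$ of $y$ for all $k$. By Borel--Cantelli, only finitely many of their arcs to $y$ are cut. We may therefore label the clusters by marked points. For any labels $i,j$, the indicators that their clusters coincide, or are adjacent in $\T^\d(t)$, converge.

Call an oriented edge $e$ a \emph{$\rho$-contact} if its tree path leaves $B(e,\rho)$. Fix $\alpha\in(2-\beta,1)$. The next two statements are proved in Section \ref{sec:tech}.

\begin{lem}\label{est}
Fix a bounded set $K$, an integer $n$, $t>0$ and $\rho\in(0,1]$. There is a constant $C$ such that the following hold for small $\d$ and $\d\le r\le\rho$.
\begin{itemize}
\item[(a)] The total mass of the $\rho$-contacts in $K$ has second moment at most $C$. The expected sum of $\kappa(e)\kappa(e')$ over pairs of such contacts with $|e-e'|\le r$ is at most $Cr^{3-2\alpha}$.
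\item[(b)] The expected mass of the $\rho$-contacts $e$ in $K$ such that $B(e,r)$ meets $T_n^\d$ is at most $Cr^{1-\alpha}$.
\item[(c)] The expected mass of the edges $e$ in $K$ whose tree path has a level-$t$ cut in $B(e,r)$ is at most $Cr^{2-2\alpha}$.
\end{itemize}
\end{lem}

\begin{prop}[Contact measure]\label{contact}
Fix $m$. Let $\nu_m^\d$ be the image of the measure $\kappa$ on oriented edges under $(x,y)\mapsto(\sigma_m(x),\sigma_m(y))$. Then $\nu_m^\d$ converges, in the vague topology on $\{(x,y)\in\R^3\times\R^3:x\ne y\}$, to a measure $\nu_m$ determined by the continuum tree.
\end{prop}

\subsection{The continuum structure graph and its Markov property}

\begin{thm}\label{main1}
Let $\Lambda$ be $\Z^3$, or any periodic network satisfying \textup{(H)}.
\begin{itemize}
\item[(i)] For all $t,i,j$, the variables $w_t^\d(i,j)$ and $w_t^\d(i)$ converge. Their limits $w_t(i,j)$ and $w_t(i)$ are functions of the continuum tree and its cuts, and do not depend on $\Lambda$.
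\item[(ii)] The weights $w_t(i,j)$ define an infinite connected graph $\St(t)$ on the continuum clusters. The sum of the weights at the cluster of $z_i$ is $w_t(i)$, which is finite.
\item[(iii)] Given $(\St(t'))_{t'\ge t}$, the tree $\T(t)$ is distributed as the free weighted spanning forest of $\St(t)$, and $(\St(te^{-u}))_{u\ge0}$ has the finite-dimensional distributions of the flow started from $\St(t)$.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Step 1: individual weights.} Omit $t$ from the notation for clusters, and work on the event $C_i\ne C_j$. Let $\chi_\rho(x,y)\in[0,1]$ be continuous, equal to $0$ for $|x-y|\le\rho$ and to $1$ for $|x-y|\ge2\rho$. Put
\[
\widetilde w^\d=\int\chi_\rho(x,y)\one\{x\in C_i^\d,\ y\in C_j^\d\}\,\nu_m^\d(dx,dy).
\]
The sets $C_i\cap T_m$ and $C_j\cap T_m$ are bounded, and their boundaries in $T_m$ consist of finitely many cuts. Since $\nu_m$ is determined by the tree, the Poisson cuts almost surely avoid the atoms of the marginals of $\chi_\rho\nu_m$ on bounded sets. Proposition \ref{contact} and Lemma \ref{geom}(c) show that $\widetilde w^\d$ converges.

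If $e=(x,y)$ is counted by $w_t^\d(i,j)$ or by $\widetilde w^\d$, then its tree path is cut, and the branch of $x$ goes through the first cut of $\gamma_i^\d$. By Lemma \ref{geom}(a), we may restrict to edges in a large bounded set $K$. Those counted edges that are not $r$-contacts have expected mass at most $Cr^{2-2\alpha}$, by Lemma \ref{est}(c).

An $r$-contact contributes differently to the two sums only in two cases. Either there is a cut between $x$ and $\sigma_m(x)$ or between $y$ and $\sigma_m(y)$, or else $|\sigma_m(x)-\sigma_m(y)|\le2\rho$ and there is a cut between these two projections. Take $m$ large and then $\rho$ small. By (H2) and Lemma \ref{geom}(c), with high probability all the paths in question have length at most $\eps$. Given such a tree, each contact contributes differently with probability at most $3t\eps$. By Lemma \ref{est}(a), the expected discrepancy on this event is at most $Cr^{2-2\alpha}+C(r)\eps$. Choosing $r$ and then $\eps$ small proves that $w_t^\d(i,j)$ converges.

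\emph{Step 2: no weight is lost to small clusters.} Consider the edges in $K$ that join two distinct clusters, at least one of which contains none of $z_1,\dots,z_n$. Those that are not $r$-contacts again have expected mass at most $Cr^{2-2\alpha}$. Given a tree satisfying the event in (H2), any edge has probability at most $2t\eps$ to be of this type. As in Step 1, the mass of these edges tends to zero in probability when $\d\to0$ and then $n\to\infty$.

With Lemma \ref{geom}(a), this shows that $w_t^\d(i)$ converges to the sum of the limiting weights at $C_i$, and that the sum is finite. It also shows that the addition rule survives in the limit: for $s<t$, the weight between two level-$s$ clusters is the sum of the weights between the level-$t$ clusters that they contain.

\emph{Step 3: the edges of $\T(t)$ have positive weight.} Say that $C_j$ is the parent of $C_i$ if the first cut of $\gamma_i$ leads into $C_j$. Work first in a wired box, conditionally on the marked points. Apply \eqref{cut} with $f$ the first cut of $\gamma_i^\d$; this edge is cut with probability $t/a_\d$. The other cuts lie on $F=T\setminus f$ and determine the clusters independently of the choice of $f\in\partial F$. If $w_t^\d(i,j)\le\eps$, the edges from $C_i^\d$ to $C_j^\d$ have total conductance at most $\eps a_\d/\d$. Therefore, for $k\ne i$,
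\[
\P\big(C_j^\d\text{ is the parent of }C_i^\d,\ z_k\in C_i^\d,\ w_t^\d(i,j)\le\eps\big)
\le\frac t{a_\d}\cdot\frac{\eps a_\d}{\d}\cdot\frac{C\d}{|z_i-z_k|}=\frac{Ct\eps}{|z_i-z_k|}.
\]
Since clusters are finite, the bound passes to the infinite lattice. Let $\d\to0$ and then $\eps\to0$. As $C_i$ contains some $z_k$ with $k\ne i$, the weight between $C_i$ and its parent is almost surely positive. Thus $\T(t)$ is a spanning tree of $\St(t)$, which completes (i) and (ii).

\emph{Step 4: gluing.} In a wired box, the number of cuts is determined by the forest of uncut edges. Given this forest and its marks, the cut edges therefore form a UST of the contracted network. Their marks are independent and uniform on $[0,t]$.

Let $H$ be a finite connected graph whose vertices are labels. Let $\Omega_H$ be the event that these labels are in distinct clusters and that all edges of $H$ have positive weight. Take an increasing event $\mathcal A$ for the edges of $H$. Take also a bounded continuous function $\Psi\ge0$, supported in $\Omega_H$, of finitely many weights and cluster coincidences at levels $t'\ge t$. Monotonicity gives
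\[
\E\big[\Psi\,\one\{\T^\d(t)\cap H\in\mathcal A\}\big]\le\E\big[\Psi\;\mathrm{UST}_{H,w_t^\d}(\mathcal A)\big].
\]
This passes to the infinite lattice as before. It then passes to $\d\to0$ by (i), since $\mathrm{UST}_{H,w}$ is continuous in positive weights $w$.

There are countably many $H$, and they can be used to exhaust $\St(t)$. Hence, given the labelled graphs at levels $t'\ge t$, the tree $\T(t)$ is stochastically dominated by the free spanning forest of $\St(t)$. Couple them so that the first is contained in the second. The first is a connected spanning subgraph and the second has no cycle, so they are equal.

The marks on the edges of $\T(t)$ remain conditionally independent and uniform in the limit. An edge with mark $s$ is contracted at level $te^{-u}$ exactly when $\log(t/s)<u$, and $\log(t/s)$ is exponential with mean one. With the addition rule of Step 2, this proves (iii).
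\end{proof}

\subsection{The fixed point}

Let $\G$ be the space of rooted, connected, countable weighted graphs with at least two sites, considered up to isomorphism, in which each total weight $w(v)=\sum_{v'}w(v,v')$ is finite. Graphs $S^k$ converge to $S$ if every finite set of sites of $S$ containing the root admits root-preserving injections into $S^k$ under which the edge weights and total weights converge. This is the local topology of \cite{AS}, with edge lengths $1+1/w$ and with sites marked by their total weights. We root structure graphs at the cluster of the origin, and write $bS$ for $S$ with all weights multiplied by $b$.

\begin{thm}[Three-dimensional fixed point]\label{main2}
Let $\pi$ be the law of $\St(1)$ on $\G$, and let $\lambda=1+1/\beta$.
\begin{itemize}
\item[(i)] If $S_0$ has law $\pi$, then $e^{-\lambda u}S_u$ has law $\pi$ for all $u\ge0$.
\item[(ii)] If $S_0=\Z^3$ with unit weights, then $e^{-\lambda u}S_u$ converges in distribution to $\pi$ as $u\to\infty$.
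\item[(iii)] If $S_0$ is a periodic network satisfying \textup{(H)}, then $b(u)S_u$ converges in distribution to $\pi$, where $b(u)=e^{-u}/a^{-1}(e^u)=e^{-\lambda u+o(u)}$.
\end{itemize}
\end{thm}

\begin{proof}
Theorem \ref{main1}(i)--(ii) gives $\St^\d(t)\to\St(t)$ in $\G$. For the flow started from $\Lambda$, the graph $(\d/a_\d)S_u$ has the law of $\St^\d(t)$ when $e^{-u}=t/a_\d$. Taking $t=1$ proves (iii) and (ii).

On $\Z^3$, the same relation says that $t^\lambda\St^\d(t)$ has the law of $e^{-\lambda u}S_u$ when $e^{-u}=t\d^\beta$. By (ii), $t^\lambda\St(t)$ has law $\pi$ for every $t>0$. Now (i) follows from Theorem \ref{main1}(iii), started at level $1$.
\end{proof}

The next theorem, proved in Section \ref{sec:high}, shows that three is the last dimension in which this can happen.

\begin{thm}\label{main3}
Let $d\ge4$ and $S_0=\Z^d$ with unit weights. Let $o$ be the root of $S_u$. Then
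\[
\frac{\max_vw(o,v)}{w(o)}\longrightarrow0\quad\text{in probability as }u\to\infty.
\]
In particular, for any positive function $b$, the graphs $b(u)S_u$ have no subsequential limit in distribution in $\G$ as $u\to\infty$.
\end{thm}

\section{Technical estimates and proofs}\label{sec:tech}

Write $\mu$ for the excursion measure of $T_n^\d$, with $n$ clear from the context. The mass of the excursions that start in a ball and leave the ball of twice the radius is at most the effective conductance across this annulus. Covering a bounded set $K$ by small balls gives
\begin{equation}\label{cap}
\mu(\omega_0\in K,\ |\omega_\tau-\omega_0|\ge\rho)\le C(K,\rho)/\d.
\end{equation}
Similarly, if $K$ is at distance at least $\rho$ from $T_n^\d$, then $\mu(\omega\text{ meets }K)\le C(K,\rho)/\d$.

\subsection{Arm events}

On the unscaled network, let $A(s)$ be the largest probability, over all edges, of being an $s$-contact. The event that $e$ is an $s$-contact is a decreasing function of the edges in $B(e,s)$. Regular variation gives
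\begin{equation}\label{potter}
a(s)\le C(s/L)^{2-\alpha}a(L)\qquad(1\le s\le L).
\end{equation}

\begin{lem}\label{arm}
For $L\ge1$, $A(L)\le Ca(L)/L^2$. Consequently, on $\d\Lambda$,
\begin{equation}\label{armeq}
\P(e\text{ is an $r$-contact})\le Ca_\d\d^2r^{-\alpha}\qquad(\d\le r\le1).
\end{equation}
\end{lem}

\begin{proof}
It suffices to treat large integers $L$. Put $\d=1/L$, and let $N$ be the number of $1$-contacts of $\d\Lambda$ in $B(0,1)$. We first show that $N/(La(L))$ is tight.

By (H2), with high probability as $n\to\infty$, all vertices in $B(0,2)$ reach $T_n^\d$ by paths of length and diameter at most $1/10$. For an edge $e=(x,y)$ counted by $N$, the path $\gamma_e$ then has length at most one, and the arc of $T_n^\d$ between $\sigma_n(x)$ and $\sigma_n(y)$ has diameter at least $1/2$. By Lemma \ref{geom}(c), with high probability as $\rho\to0$, all these pairs of projections are at distance at least $\rho$. By \eqref{dual} and \eqref{cap}, the expected number of edges $e$ for which $\gamma_e$ starts in $B(0,2)$, has length at most one and has endpoints at distance at least $\rho$ is at most $C(\rho)La(L)$. Tightness follows.

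Call $L$ \emph{good} if $sA(s)\le LA(L)$ for all integers $1\le s\le L$. Consider two edges at unscaled distance $k\le2L$. Negative association in the balls of radius $k/3$ around them shows that, for good $L$, both are counted by $N$ with probability at most $C(LA(L)/(1+k))^2$. For bounded $k$ this holds after increasing $C$. Summing gives $\E N^2\le CL^6A(L)^2$, while periodicity gives $\E N\ge C^{-1}L^3A(L)$. The Paley--Zygmund inequality and the tightness above imply $A(L)\le Ca(L)/L^2$ for good $L$.

For general $L$, choose $s\le L$ maximizing $sA(s)$. Then $s$ is good, so $A(L)\le Ca(s)/(sL)\le Ca(L)/L^2$ by \eqref{potter}. Another use of \eqref{potter} gives \eqref{armeq}.
\end{proof}

\begin{lem}\label{two}
If two edges $e,f$ of $\Lambda$ are at a sufficiently large distance $s$, then
\[
\P(f\text{ lies on the tree path of }e)\le Cs^{-1}A(s/C)^2.
\]
\end{lem}

\begin{proof}
Write $e=\{x,y\}$ and $f=\{x',y'\}$. Up to exchanging the names of the endpoints, the event says that the branch of $x$ starts with a path $\xi$ from $x$ to $x'$ followed by $y'$, and that the branch of $y$ misses $\xi$. For a given $\xi$, this has probability $c(f)c(\xi)D(\xi)P_\xi$. Here $P_\xi$ is the probability that neither $y$ nor $y'$ is attached to $\xi$ in the forest rooted at $\xi\cup\{\infty\}$.

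Choose $M\ge3$ so that, for $r\ge1$, a walk started outside $B(z,Mr)$ avoids $B(z,2r)$ with probability at least $1/2$. Put $r=s/(4M)$, $B=B(e,Mr)$ and $B'=B(f,Mr)$. Let $\eta$ be $\xi$ stopped on leaving $B(e,r)$, and let $\eta'$ be the reversal of $\xi$ stopped on leaving $B(f,r)$. Let $\theta(\eta)$ be the probability that a walk from $y$ never hits $\eta$, and define $\theta'(\eta')$ similarly from $y'$.

The event defining $P_\xi$ implies that $y$ is not joined to $\xi$ inside $B$, and that $y'$ is not joined to $\xi$ inside $B'$. These are decreasing events on disjoint sets of edges. By monotonicity, the first becomes more likely if we also wire the complement of $B$. By Wilson's algorithm, its probability is then at most the probability that a walk from $y$ leaves $B$ before hitting $\eta$. This is at most $2\theta(\eta)$. Negative association gives $P_\xi\le4\theta(\eta)\theta'(\eta')$.

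Now sum over $\xi$ with $\eta,\eta'$ fixed. The Schur complement formula and \eqref{lawler} give
\[
\sum_\xi c(\xi)D(\xi)\le c(\eta)c(\eta')D(\eta\cup\eta')\,H,
\]
where $H$ is the $\mu_{\eta\cup\eta'}$-mass of the excursions from the tip of $\eta$ to the tip of $\eta'$. Decomposing these at their first exit from $B$ and their last visit outside $B'$ gives $H\le Cs^{-1}\Esc(\eta)\Esc(\eta')$. Fischer's inequality for positive definite matrices gives $D(\eta\cup\eta')\le D(\eta)D(\eta')$.

By \eqref{lawler}, the required probability is therefore at most $Cs^{-1}\E[\theta(\eta)]\,\E[\theta'(\eta')]$, where $\eta$ and $\eta'$ are now the stopped branches of $x$ and $x'$. In Wilson's algorithm, if the walk from $y$ never hits $\eta$, then the tree path of $e$ contains $\eta$. Hence $\E[\theta(\eta)]\le A(r)$, and likewise for $\theta'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{est}]
Write $|e-e'|_\d=\max(\d,|e-e'|)$.

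(a) By negative association and \eqref{armeq}, two edges in $K$ are both $\rho$-contacts with probability at most $C(a_\d\d^2)^2\min(\rho,|e-e'|_\d)^{-2\alpha}$. Multiplication by $\kappa(e)\kappa(e')$ turns the prefactor into $C\d^6$. Since $2\alpha<3$, summing gives both bounds.

(b) Condition on the marked points. The branch $\gamma_i^\d$ meets $B(e,r)$ exactly when $z_i$ is not joined to infinity outside this ball. This is a decreasing event of the edges outside the ball. By Wilson's algorithm, its probability is at most $C\min(1,r/|z_i-e|)$. Every $\rho$-contact is an $r$-contact. Negative association and \eqref{armeq} thus bound the expected mass by
\[
C\d^3r^{-\alpha}\sum_{i\le n}\sum_{e\in K}\min(1,r/|z_i-e|)\le Cr^{1-\alpha}.
\]

(c) Each tree edge is cut with probability $t/a_\d$. By Lemmas \ref{arm} and \ref{two}, the expected mass is at most
\[
C\sum_{e\in K}\frac\d{a_\d}\sum_{f\in B(e,r)}\frac t{a_\d}\cdot\frac\d{|e-f|_\d}\big(a_\d\d^2|e-f|_\d^{-\alpha}\big)^2
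=Ct\d^6\sum_{e,f}|e-f|_\d^{-1-2\alpha}\le Cr^{2-2\alpha}.
\]
The terms with $|e-f|=O(\d)$ obey the same bound, because $a_\d\d^{2-\alpha}$ is bounded below by \eqref{potter}.
\end{proof}

\subsection{Loop-erased excursions}

For a continuous, compactly supported $\zeta\ge0$, put $\ell_\zeta(\gamma)=a_\d^{-1}\sum_{e\in\gamma}\zeta(e)$ and $\varphi_\zeta(\omega)=\min(1,\ell_\zeta(\LE(\omega)))$. Let $Q^\d_{n,\zeta}$ be the image of $\d\,\varphi_\zeta(\omega)\mu(d\omega)$ under $\omega\mapsto(\omega_0,\omega_\tau)$.

\begin{lem}\label{exc}
On the event $\supp\zeta\cap T_n=\emptyset$, the measures $Q^\d_{n,\zeta}$ converge vaguely off the diagonal.
\end{lem}

\begin{proof}
We work on this event throughout. By \eqref{cap} and density, it suffices to prove convergence of
\[
I^\d=\d\int\psi'(\omega_0)\psi(\omega_\tau)\varphi_\zeta(\omega)\,\mu(d\omega)
\]
for smooth functions $\psi,\psi'$ with disjoint compact supports. For a walk $X$ stopped at its hitting time $\tau$ of $T_n^\d$, define
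\[
h^\d(x)=\E_x\big[\psi'(X_\tau)\varphi_\zeta(X[0,\tau])\big].
\]

\emph{Step 1: for continuous, compactly supported $f$, the integral $J^\d=\int f(x)h^\d([x])\,dx$ converges.} By Wilson's algorithm, $J^\d=\E[\Xi^\d\mid T_n^\d]$. Here $\Xi^\d$ is the functional defining $h^\d$, evaluated on the path from $z_{n+1}$ to $T_n^\d$, multiplied by $f(z_{n+1})$ and divided by the Gaussian density at $z_{n+1}$. These variables are bounded, and converge to some $\Xi$ by (H1). We must show that the conditioning retains no microscopic information.

Take a finite $\rho/2$-net of $B(0,R)$. Let $\widehat T$ be the union of $B(0,R)^c$ and of those balls $B(y,\rho)$, with $y$ in the net, that meet $T_n^\d$. Define $\widehat J^\d$ like $J^\d$, but stop the walk at its hitting time $\widehat\tau\le\tau$ of $\widehat T$.

Apply Lemma \ref{geom}(b) twice, with $\rho\ll\eta\ll\eta'$ and $R$ large. With high probability the walk from $z_{n+1}$ has three properties: it stays in $B(0,R)$ until $\tau$; the piece $X[\widehat\tau,\tau]$ has diameter at most $\eta$; and after its first visit to the $\eta$-neighbourhood of $T_n^\d$ it stays within distance $\eta'$ of $T_n^\d$. Every loop erased after $\widehat\tau$ is then rooted in that $\eta$-neighbourhood, so it misses $\supp\zeta$ when $\eta'$ is small. The two stopped walks have the same value of $\varphi_\zeta$, and their endpoints are within distance $\eta$. Hence $\widehat J^\d$ approximates $J^\d$ in $L^1$.

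Adjust $\rho$ so that almost surely no net point is at distance exactly $\rho$ from $T_n$. Then $\widehat T$ takes finitely many values and, with probability tending to one, equals the corresponding function of $T_n$. Along a subsequence, the finitely many possible values of $\widehat J^\d$ converge. By a diagonal argument, every subsequence has a further subsequence along which $J^\d$ converges in $L^1$ to a $T_n$-measurable variable. Testing against bounded continuous functions of $T_n^\d$ identifies this variable as $\E[\Xi\mid T_n]$. This proves the claim.

\emph{Step 2: summation by parts.} Let $Z$ be a compact neighbourhood of $\supp\zeta$ disjoint from $T_n$. Choose a smooth $\chi$ with values in $[0,1]$, equal to one near $T_n\cap\supp\psi$ and supported within distance $\rho$ of $T_n$. It can be chosen from a fixed countable family, as a function of $T_n$. Put $\psi_\rho=\psi\chi$ and $V=\supp\psi_\rho$. For small $\rho$, the distance from $V$ to $Z\cup\supp\psi'$ is bounded below independently of $\rho$. For small $\d$, we have $\psi_\rho=\psi$ on $T_n^\d$.

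Set $\Phi_k=\psi'(\omega_0)\varphi_\zeta(\omega[0,k])$, so that $\Phi_0=0$. Then
\begin{equation}\label{parts}
\Phi_\tau\psi(\omega_\tau)=\sum_{k<\tau}\Phi_k\big(\psi_\rho(\omega_{k+1})-\psi_\rho(\omega_k)\big)+\sum_{k<\tau}(\Phi_{k+1}-\Phi_k)\psi_\rho(\omega_{k+1}).
\end{equation}
Reversing $\omega[0,k]$ shows that $\int\sum_{k<\tau}\one\{\omega_k=x\}\Phi_k\,d\mu=c(x)h^\d(x)$. By the Markov property, the first sum in \eqref{parts} contributes $\d\sum_xh^\d(x)\Delta\psi_\rho(x)$ to $I^\d$.

The path in $T^\d$ between two vertices $x,x'$ of one period cell has a tight number of edges. Thus $\E|h^\d(x)-h^\d(x')|\to0$ uniformly over such pairs. Taylor's formula and our choice of coordinates give
\[
\d\sum_xh^\d(x)\Delta\psi_\rho(x)=\int h^\d([x])\nabla^2\psi_\rho(x)\,dx+o(1)
\]
in probability, where $\nabla^2$ is the Euclidean Laplacian. This converges by Step 1.

It remains to bound the second sum in \eqref{parts}. Let $N(\omega)$ be the number of successive crossings of $\omega$ from $V$ to $Z$. Group the visits to $V$ into periods, each of which begins with an arrival in $V$ and ends just before the next visit to $Z$. In the first period, a loop erased on arriving in $V$ was created during that period, so it does not change $\Phi$. In each later period, $\ell_\zeta(\LE(\omega[0,k]))$ is non-increasing, so the variation of $\Phi$ is at most $\|\psi'\|_\infty$. The second sum is therefore bounded in absolute value by $CN(\omega)\one\{\omega_0\in\supp\psi'\}$.

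Let $q$ be the maximum, over vertices $x\in Z$, of the probability that a walk from $x$, stopped on $T_n^\d$, visits $V$ and afterwards $Z\cup\supp\psi'$. This probability is harmonic in $x$ outside $V\cup T_n^\d$. By the Harnack inequality, $q$ is at most a constant times its Gaussian average, with a constant independent of small $\rho$ and $\d$. Lemma \ref{geom}(b) thus shows that $q\to0$ in probability when $\d\to0$ and then $\rho\to0$. Reverse the excursion and use the strong Markov property at its successive returns to $Z$. This gives
\[
\d\int N(\omega)\one\{\omega_0\in\supp\psi'\}\,d\mu\le\d\,\mu(\omega\text{ meets }Z)\sum_{k\ge1}q^k\le\frac{Cq}{1-q},
\]
where $C$ depends only on $Z$ and its distance to $T_n$. So $I^\d$ is approximated by convergent families, and it converges.
\end{proof}

\subsection{Concentration of the contacts}

\begin{proof}[Proof of Proposition \ref{contact}]
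Let $g\ge0$ be continuous with compact support off the diagonal, and put $\bar g(x,y)=g(\sigma_m(x),\sigma_m(y))$. There is $\rho\in(0,1]$ such that every edge with $\bar g(e)\ne0$ is a $\rho$-contact, since its tree path contains both projections. Let $\zeta_0$ be a continuous, compactly supported function with values in $[0,1]$, equal to one on $B(0,R)$. By Lemma \ref{geom}(a), with high probability as $R\to\infty$, $\nu_m^\d(g)$ equals
\[
Y^\d=\sum_e\kappa(e)\zeta_0(e)\bar g(e).
\]
It suffices to prove that $Y^\d$ converges. By Lemma \ref{est}(a), it is bounded in $L^2$.

Fix $r<\rho/2$ and $n\ge m$, and condition on $T_n^\d$. For $e=(x,y)$, let $Y_e$ be the term of $Y^\d$ indexed by $e$, multiplied by the indicator that the paths from $x$ and $y$ to $T_n^\d$ stay in $B(e,r)$. Note that $\bar g(e)=\bar g(\sigma_n(x),\sigma_n(y))$. Hence $Y_e$ is $\kappa(e)\zeta_0(e)$ times the maximum of $\bar g(x',y')$ over pairs of paths of present edges in $B(e,r)$ that start at $x,y$ and first meet $T_n^\d$ at $x',y'$. An empty maximum is zero. This expression is an increasing function of the edges in $B(e,r)$.

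The rest of the tree is the spanning forest rooted at $T_n^\d$. By negative association, $Y_e$ and $Y_{e'}$ have non-positive conditional covariance when $|e-e'|>2r$. Lemma \ref{est}(a) therefore gives
\[
\E\operatorname{Var}\Big(\sum_eY_e\,\Big|\,T_n^\d\Big)\le\sum_{|e-e'|\le2r}\E[Y_eY_{e'}]\le Cr^{3-2\alpha},
\]
with $C$ independent of $n$. By (H2), $\sum_eY_e=Y^\d$ with high probability as $n\to\infty$. Both variables are bounded in $L^2$. Since $r$ is arbitrary,
\begin{equation}\label{conc}
\lim_{n\to\infty}\limsup_{\d\to0}\E\big|Y^\d-\E[Y^\d\mid T_n^\d]\big|=0.
\end{equation}

By \eqref{dual},
\[
\E[Y^\d\mid T_n^\d]=\d\int\bar g(\omega_0,\omega_\tau)\,\ell_{\zeta_0}(\LE(\omega))\,\mu(d\omega).
\]
We make two further approximations. First replace $\ell_{\zeta_0}$ by $\min(1,\ell_{\zeta_0})$. By \eqref{dual}, the mean error is at most the expected contribution to $Y^\d$ of the edges for which $\gamma_e$ has length greater than one. By (H2) and the $L^2$ bound, this vanishes in the limit taken in \eqref{conc}.

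Next fix $n$. Replace $\zeta_0$ by a function $0\le\zeta\le\zeta_0$ whose support misses $T_n$, and which equals $\zeta_0$ at distance at least $r'/2$ from $T_n$. Choose it from a fixed countable family. For small $\d$, the error is at most the conditional mean of the contribution to $Y^\d$ of the edges within distance $r'$ of $T_n^\d$. By Lemma \ref{est}(b), this has expectation at most $C(n)(r')^{1-\alpha}$.

We have approximated $Y^\d$ by $Q^\d_{n,\zeta}(\bar g)$. By (H1) and Lemma \ref{geom}(c), if $x^\d\in T_n^\d$ tends to $x\in T_n$, then its projection on $T_m^\d$ tends to the projection of $x$ on $T_m$. The functions $\bar g$ on $T_n^\d\times T_n^\d$ thus converge along convergent sequences of points, and their supports eventually lie in one compact set off the diagonal. By Lemma \ref{exc}, $Q^\d_{n,\zeta}(\bar g)$ converges. Hence so does $Y^\d$.
\end{proof}

\section{Dimension four and above}\label{sec:high}

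Let $T$ now be the uniform spanning forest of $\Z^d$, $d\ge4$. Its components are one-ended \cite{BLPS}, so the clusters of the cut forest are finite. The $0$-wired forest is obtained by identifying the origin with the wired boundary before taking the infinite-volume limit. Let $\varrho(k)$ be the probability that the component of the origin in this forest has intrinsic radius at least $k$. Let $V(k)$ be the expected number of vertices within intrinsic distance $k$ of the origin in $T$.

\begin{res}\label{res:high}
For $d\ge5$, $\varrho(k)\le C/k$ and $V(k)\le Ck^2$ \cite[Sections 6--7]{H}. For $d=4$,
\[
\varrho(k)\le k^{-1}(\log k)^{2/3+o(1)},\qquad V(k)\le k^2(\log k)^{-1/3+o(1)},
\]
by \cite[Section 1.1]{HS} and \cite[Theorem 1.1]{HH} respectively.
\end{res}

\begin{res}\label{res:four}
Let $X,X'$ be independent simple random walks on $\Z^4$, started at equal or adjacent vertices. Then $\P(X[k,2k]\cap X'[0,\infty)\ne\emptyset)\le C/\log k$ \cite[Section 4.3]{L1}. The last visit of $X$ to the $k$-th vertex of $\LE(X)$ occurs before time $k\log k$, except with probability at most $(\log k)^{-2/3+o(1)}$ (\cite{L2}, see also \cite[Section 2]{HH}).
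\end{res}

\begin{proof}[Proof of Theorem \ref{main3}]
Put $p=e^{-u}$ and let $C_0$ be the cluster of the origin. Let $N$ be the number of lattice edges $(x,y)$ with $x\in C_0$ whose endpoints are joined in $T$ by a path with exactly one cut. Equivalently, $N$ is the sum of $w(o,v)$ over the clusters $v$ joined to $C_0$ by an edge of $T$.

In a wired box, given the cut forest, the cut edges form a UST of the structure graph. By Kirchhoff's formula it contains $\{o,v\}$ with probability at least $w(o,v)/w(o)$. Passing to the infinite lattice gives
\begin{equation}\label{ratio}
\E\Big[\Big(\frac{\max_vw(o,v)}{w(o)}\Big)^2\Big]\le\E\sum_v\frac{w(o,v)^2}{w(o)^2}\le\E\frac N{w(o)}.
\end{equation}
Since $N\le w(o)$, it suffices to prove that $N/w(o)\to0$ in probability. We write $Y=O_\P(b)$ when $Y/b$ is tight.

We first bound $w(o)$ from below. The intrinsic radius of $C_0$ is less than $k$ with probability at most $kp$. On the complementary event, apply \eqref{cut} to the first cut on the branch of the origin, as in Step 3 of the proof of Theorem \ref{main1}. The restriction of $U$ to the forests separating $0$ from the boundary is at most $G(0,0)$ times the law of the $0$-wired forest. Hence
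\[
\P(w(o)\le M)\le kp+pM\,G(0,0)\,\varrho(k).
\]
Take $k=\lceil\eps/p\rceil$. Result \ref{res:high} gives $1/w(o)=O_\P(p^2)$ for $d\ge5$, and $1/w(o)=O_\P(p^2u^{2/3+o(1)})$ for $d=4$.

Next, let $L$ be the distance in $T$ between the origin and a fixed neighbour. The probability that the path between them exists and has exactly one cut is
\[
q(u)=\E\big[Lp(1-p)^{L-1};\,L<\infty\big].
\]
Translating each edge $(x,y)$ in the definition of $N$ so that $x=0$ gives $\E[N;\,|C_0|\le M]\le2dMq(u)$. Also $\E|C_0|=\sum_kp(1-p)^kV(k)$, which is $O(p^{-2})$ for $d\ge5$ and at most $p^{-2}u^{-1/3+o(1)}$ for $d=4$. Combining these estimates,
\[
\frac N{w(o)}=O_\P\big(q(u)\big)\quad(d\ge5),\qquad
\frac N{w(o)}=O_\P\big(u^{1/3+o(1)}q(u)\big)\quad(d=4).
\]
Dominated convergence gives $q(u)\to0$, which settles $d\ge5$.

For $d=4$, we have $q(u)\le C/u+\P(e^u/u\le L\le ue^u)$. Generate the two branches by Wilson's algorithm from walks $X$ and $X'$. Let $j$ be the time at which $X'$ hits $\LE(X)$, and let $i$ be the last time at which $X$ visits that point. Then $L\le i+j$. If $L\le ue^u$, Result \ref{res:four} shows that $\max(i,j)\le Cu^2e^u$, outside an event of probability $u^{-2/3+o(1)}$. If moreover $L\ge e^u/u$, the walks thus intersect at times with $e^u/(2u)\le\max(i,j)\le Cu^2e^u$. This range is covered by $O(\log u)$ dyadic intervals, so such an intersection has probability $O(u^{-1}\log u)$. Hence $q(u)\le u^{-2/3+o(1)}$, and $N/w(o)\to0$ in probability.

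Finally, $\max_vw(o,v)/w(o)$ is a positive, lower semicontinuous function on $\G$, and it is unchanged when all weights are multiplied by a constant. It cannot tend to zero in probability along a sequence that converges in distribution in $\G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} D. Aldous and J. M. Steele, The objective method: probabilistic combinatorial optimization and local weak convergence, in \emph{Probability on Discrete Structures}, Springer, 2004.

\bibitem{ACHS} O. Angel, D. A. Croydon, S. Hern\'andez-Torres and D. Shiraishi, Scaling limits of the three-dimensional uniform spanning tree and associated random walk, \emph{Ann. Probab.} 49 (2021); arXiv:2003.09055.

\bibitem{BLPS} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, Uniform spanning forests, \emph{Ann. Probab.} 29 (2001).

\bibitem{BDW} S. Benoist, L. Dumaz and W. Werner, Near-critical spanning forests and renormalization, arXiv:1503.08093.

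\bibitem{CCLS} G. Cai, D. A. Croydon, X. Li and D. Shiraishi, Universality of loop-erased random walks, uniform spanning trees and random walk loop-catchers in three dimensions, arXiv:2612.24071.

\bibitem{De} T. Delmotte, Parabolic Harnack inequality and estimates of Markov chains on graphs, \emph{Rev. Mat. Iberoamericana} 15 (1999).

\bibitem{FM} T. Feder and M. Mihail, Balanced matroids, \emph{Proc. 24th ACM STOC} (1992).

\bibitem{GPS} C. Garban, G. Pete and O. Schramm, Pivotal, cluster, and interface measures for critical planar percolation, \emph{J. Amer. Math. Soc.} 26 (2013).

\bibitem{HH} N. Halberstam and T. Hutchcroft, Logarithmic corrections to the Alexander--Orbach conjecture for the four-dimensional uniform spanning tree, arXiv:2211.01307.

\bibitem{HLS} S. Hern\'andez-Torres, X. Li and D. Shiraishi, Sharp one-point estimates and Minkowski content for the scaling limit of three-dimensional loop-erased random walk, arXiv:2403.07256.

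\bibitem{H} T. Hutchcroft, Universality of high-dimensional spanning forests and sandpiles, arXiv:1804.04120.

\bibitem{HS} T. Hutchcroft and P. Sousi, Logarithmic corrections to scaling in the four-dimensional uniform spanning tree, arXiv:2010.15830.

\bibitem{KKW} A. Kassel, R. Kenyon and W. Wu, Random two-component spanning forests, arXiv:1203.4858.

\bibitem{Ke} R. Kenyon, The asymptotic determinant of the discrete Laplacian, \emph{Acta Math.} 185 (2000).

\bibitem{Ko} G. Kozma, The scaling limit of loop-erased random walk in three dimensions, \emph{Acta Math.} 199 (2007).

\bibitem{L1} G. F. Lawler, \emph{Intersections of Random Walks}, Birkh\"auser, 1991.

\bibitem{L2} G. F. Lawler, The logarithmic correction for loop-erased walk in four dimensions, \emph{J. Fourier Anal. Appl.}, special issue (1995).

\bibitem{LL} G. F. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.

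\bibitem{LSW} G. F. Lawler, O. Schramm and W. Werner, Conformal invariance of planar loop-erased random walks and uniform spanning trees, \emph{Ann. Probab.} 32 (2004).

\bibitem{LV} G. F. Lawler and F. Viklund, Convergence of loop-erased random walk in the natural parametrization, arXiv:1603.05203.

\bibitem{LS} X. Li and D. Shiraishi, Convergence of three-dimensional loop-erased random walk in the natural parametrization, arXiv:1811.11685.

\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{SS} A. Sapozhnikov and D. Shiraishi, On Brownian motion, simple paths, and loops, arXiv:1512.04864.

\bibitem{Sh} D. Shiraishi, Growth exponent for loop-erased random walk in three dimensions, \emph{Ann. Probab.} 46 (2018).

\bibitem{W} W. Werner, A simple renormalization flow for FK-percolation models, arXiv:1503.08086.

\end{thebibliography}

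\end{document}
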